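\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title{Null coordinates for quasi-periodic wave operators on the circle by the energy method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chatzikaleas and Smulevici on quasi-periodic null coordinates for $(1+1)$-dimensional Lorentzian metrics, tame estimates included. The original proof quotes a KAM theorem on vector fields on the torus. We replace it by two elementary arguments. The asymptotic speed of the null curves is defined in advance by a max-min formula, from which its Lipschitz dependence on the frequency is immediate. The coordinates are then the limit of a weakly damped flow, which converges by one weighted energy estimate. No KAM iteration, analytic approximation or paradifferential calculus is used, and fewer derivatives are lost.
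\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\mathbb S^1=\R/2\pi\Z$ and take a Klein-Gordon equation on $\R_t\times\mathbb S^1_x$,
\begin{equation}\label{eq:KG}
\partial_t^2\psi-A^2\partial_x^2\psi+\mathtt m\psi+(\text{terms of order at most }1)=0,\qquad A(t,x)=\cA(\omega t,x),
\end{equation}
where $\omega\in\R^\nu$ and $\cA:\T^{\nu+1}\to(0,\infty)$ is close to $1$. To \emph{reduce} \eqref{eq:KG} is to make its coefficients constant by a quasi-periodic transformation. For nonlinear applications this transformation should obey \emph{tame} estimates, in which high norms appear linearly.

Berti, Feola, Procesi and Terracina \cite{BFPT} proved such a result by means of a quantitative Egorov theorem. Chatzikaleas and Smulevici \cite{CS} then showed that a change of coordinates is enough for the second order terms. Their argument leaves the small divisor problem to the tame Moser theorem of Feola, Giuliani, Montalto and Procesi \cite{FGMP}, which is proved by a KAM scheme. The purpose of this article is to prove the main theorem of \cite{CS}, small divisors included, from the $H^s$ energy estimate for transport equations.

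\subsection{Null coordinates and the main theorems}
Up to a factor, \eqref{eq:KG} has the same principal part as the wave operator of the metric
\begin{equation}\label{eq:g}
g=-A\,dt^2+A^{-1}dx^2,\qquad A(t,x)=\cA(\omega t,x).
\end{equation}
Products of $1$-forms are always symmetrized. In two dimensions, multiplying a metric by $\Omega^2$ divides its wave operator by $\Omega^2$. One therefore looks for coordinates in which $g$ is conformal to a constant metric.

Throughout, $\nu\ge1$, $\iota=\nu+3$, $\gamma\in(0,1)$, and $\|\cdot\|_s$ is the norm of $H^s(\T^{\nu+1})$. With $\jb{\ell,j}=\max\{1,|\ell|,|j|\}$, we set
\[
\mathrm{DC}_\gamma=\Big\{(\omega,m)\in\R^{\nu}\times\R:\ |\omega\cdot\ell+mj|>\frac{2\gamma}{\jb{\ell,j}^{\iota}}\quad\forall(\ell,j)\in\Z^{\nu+1}\setminus\{0\}\Big\}.
\]

\begin{theorem}[Main theorem with parity]\label{th:main}
Let $s_0>(\nu+7)/2$, $s_1\ge2\iota+2$, and let $\cO_0\subset\R^\nu$ be compact. There is $\eta_\star=\eta_\star(\nu,\cO_0)>0$ with the following property. Suppose that $\cA(\varphi,x)$ is smooth, even in $\varphi$, even in $x$, and
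\begin{equation}\label{eq:small}
\delta:=\gamma^{-1}\|\cA-1\|_{s_1}\le\eta_\star .
\end{equation}
Then there is a function $\alpha:\cO_0\to(0,\infty)$ with
\begin{equation}\label{es:alpha}
\sup_{\omega}|\alpha(\omega)-1|+\gamma\sup_{\omega\ne\omega'}\frac{|\alpha(\omega)-\alpha(\omega')|}{|\omega-\omega'|}\lesssim\gamma\delta
\end{equation}
such that, for each $\omega$ in $\cO^{2\gamma}_\infty:=\{\omega\in\cO_0:(\omega,1/\alpha(\omega))\in\mathrm{DC}_\gamma\}$, there is a diffeomorphism $\cC_\omega:(t,x)\mapsto(\tau,R)$ of $\R\times\mathbb S^1$ for which
\begin{equation}\label{eq:normal}
g=\Omega^2\big(-\alpha(\omega)^{-2}d\tau^2+dR^2\big).
\end{equation}
In addition, the following holds for every real $s\ge s_0$.
\begin{itemize}
\item \emph{(Parity and reversibility)} Composition with $\cC_\omega^{-1}$ sends functions even (odd) in $x$ to functions even (odd) in $R$, and functions even (odd) in $t$ to functions even (odd) in $\tau$.
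\item \emph{(Form of the coordinates)} One has
\begin{equation}\label{eq:C}
\tau=t+\frac{\alpha(\omega)}2(U+V),\qquad R=x+\frac{V-U}2,
\end{equation}
where $U=\cU(\omega t,x)$, $V=\cV(\omega t,x)$ and
\begin{equation}\label{es:UV}
\|\cU\|_s+\|\cV\|_s\lesssim\gamma^{-1}\|\cA-1\|_{s+2\iota}.
\end{equation}
\item \emph{(Tameness)} If $H=\cH(\omega t,x)$ with $\cH\in H^s$, then $H\circ\cC_\omega^{-1}=\widetilde\cH(\omega\tau,R)$, where
\begin{equation}\label{es:tame}
\|\widetilde\cH\|_s\lesssim\|\cH\|_s+\gamma^{-1}\|\cA-1\|_{s+2\iota}\|\cH\|_1 .
\end{equation}
\item \emph{(Conformal factor)} $\Omega$ is even in $\tau$ and in $R$, and $\Omega=\mathfrak O(\omega\tau,R)$ with
\begin{equation}\label{es:conf}
\|\mathfrak O^2-1\|_s\lesssim\gamma^{-1}\|\cA-1\|_{s+2\iota}.
\end{equation}
\end{itemize}
The implicit constants depend only on $\nu$, $\cO_0$ and $s$.
\end{theorem}

\begin{proof}
Combine Proposition \ref{prop:transport}, Proposition \ref{prop:coord} and Lemma \ref{lem:conf}.
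\end{proof}

\begin{remark}
This contains \cite[Theorem 1.1]{CS}. There $s_1\ge s_0+2\iota+4$, and the losses are $2\iota+4$ in \eqref{es:UV} and $s_0+2\iota+4$ in \eqref{es:tame}--\eqref{es:conf}. In that statement $\gamma$ is fixed, and the factor $\gamma^{-1}$ of \eqref{es:conf}, which is visible in its proof, is absorbed in the constant.
\end{remark}

\begin{remark}
As usual, \eqref{es:alpha} gives $|\cO_0\setminus\cO_\infty^{2\gamma}|\lesssim\gamma$. Indeed, for $\gamma<1/4$ the condition indexed by $(\ell,j)$ can only fail if $\ell\neq0$ and $|j|\lesssim|\ell|$. Then $\omega\cdot\ell+j/\alpha(\omega)$ grows at rate at least $|\ell|/2$ in the direction of $\ell$, so the condition removes a set of measure $\lesssim\gamma\jb{\ell,j}^{-\iota}$. These bounds are summable.
\end{remark}

The same proof covers the case in which $\cA$ has no symmetry.

\begin{theorem}[Main theorem without parity]\label{th:nopar}
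Drop the two evenness assumptions in Theorem \ref{th:main}. Then there are functions $\alpha_\pm$ satisfying \eqref{es:alpha} with the following property. If $\omega\in\cO_0$ and both vectors $(\omega,1/\alpha_\pm(\omega))$ lie in $\mathrm{DC}_\gamma$, there is a diffeomorphism $\cC_\omega:(t,x)\mapsto(\tau,R)$ of $\R\times\mathbb S^1$ for which
\begin{equation}\label{eq:normal2}
g=\Omega^2\Big(-\frac{d\tau^2}{\alpha_+\alpha_-}+dR^2+\frac{\alpha_--\alpha_+}{\alpha_+\alpha_-}\,d\tau\,dR\Big).
\end{equation}
It preserves quasi-periodicity with the estimate \eqref{es:tame}, and $\Omega=\mathfrak O(\omega\tau,R)$ satisfies \eqref{es:conf}.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.8]{CS}, with the same coordinates. The constant coefficients printed there do not agree with what these coordinates give, and \eqref{eq:normal2} is the corrected formula. It reduces to \eqref{eq:normal} when $\alpha_+=\alpha_-$.
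\end{remark}

\subsection{Comments on the method and on earlier work}
As observed in \cite{CS}, the problem comes down to finding a number $m$ and a function $\cU$ with
\begin{equation}\label{eq:intro}
\omega\cdot\partial_\varphi\cU+\cA\,\partial_x\cU=\cA-m,
\end{equation}
that is, to straightening the vector field $\omega\cdot\partial_\varphi+\cA\partial_x$. This question goes back to Arnold \cite{Ar} and Moser \cite{Mo}; see \cite{Pa} for a recent account of Moser's proof by analytic smoothing. P\"oschel \cite{Po}, following R\"ussmann, gave a very short iterative proof for analytic fields and a fixed frequency. For Theorem \ref{th:main} one needs in addition tame estimates in every $H^s$, and a Lipschitz function $m(\omega)$ which itself determines the admissible frequencies. In \cite{FGMP} these come from a quadratic scheme in which the frequency is corrected and parameters are excluded at each step. Alazard and Shao \cite{AS1,AS2} replace the scheme by a fixed point argument based on paradifferential calculus.

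Our proof has two steps.
\begin{itemize}
\item We define $m(\omega)$ for all $\omega$, before solving anything, by the formula \eqref{def:m}. It is a supremum of uniformly Lipschitz functions. Moreover, for every trial function with small gradient, the error in \eqref{eq:intro} vanishes at some point, so its mean is controlled by its other Fourier modes. Hence there is no counterterm, no frequency correction and no extension from a Cantor set.
\item We move the coordinates continuously so that the $k$-th mode of the error is damped at the slow rate $2\jb k^{-\iota-1}$. At this rate the generator of the motion is one derivative \emph{smoother} than the error, despite the small divisors. The error then solves a transport equation with no loss of derivatives. A weighted energy estimate gives its decay and all the tame bounds together.
\end{itemize}

Both steps use known ideas. Formula \eqref{def:m} is a constrained version of the min-max formula for the critical value of a Hamiltonian \cite{CIPP}. Controlling the mean of the error through a zero is the classical use of the rotation number, see \cite{Ar,Ka}. Continuous deformations in place of iterations go back to Nash \cite{Na}. The closest to ours is Treschev's continuous averaging, used in \cite{Tr,Ch} for normal forms near an equilibrium, where the generator is also a fixed linear function of the perturbation. Trading derivatives for decay through time weights is standard for weakly dissipative equations, see for instance \cite{HK}. We are not aware of an earlier proof of the straightening theorem along these lines. The passage from \eqref{eq:intro} to the coordinates $(\tau,R)$ is due to \cite{CS}, and we reproduce it for completeness.

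\subsection{Overview of the paper}
Section \ref{se:pre} proves the transport estimate and deduces from it the estimate for compositions. Equation \eqref{eq:intro} is solved in Sections \ref{se:speed} and \ref{se:flow}. The rest of Section \ref{se:null} derives the two theorems.

\section{Preliminaries}\label{se:pre}

\subsection{Notation and function spaces}
We write $\theta=(\varphi,x)\in\T^{\nu+1}$ and $k=(\ell,j)\in\Z^{\nu+1}$. Functions are real and smooth unless stated otherwise. For $w=\sum_k\hat w_ke^{ik\cdot\theta}$, let
\[
\|w\|_s^2=\sum_k\jb k^{2s}|\hat w_k|^2,\qquad|w|_{\ell^1}=\sum_k|\hat w_k|,\qquad w^\perp=w-\hat w_0,
\]
and let $(\cdot,\cdot)_s$ be the scalar product of $H^s$. Our low regularity index is
\[
r:=\frac{\iota+1}2 .
\]
It satisfies $\frac{\nu+1}2+1<r<s_0$ and $3r\le2\iota$. Constants may depend on $s$, but smallness conditions never do. By Cauchy-Schwarz,
\begin{equation}\label{es:sob}
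\|w\|_{C^1}\lesssim\sum_k\jb k|\hat w_k|\lesssim\|w\|_r .
\end{equation}
For $s\ge r$ we shall use three elementary inequalities:
\begin{gather}
\|w_1\cdots w_n\|_s\le n^{s-1}\sum_{i}\|w_i\|_s\prod_{i'\ne i}|w_{i'}|_{\ell^1},\label{es:prod}\\
\|p\|_s\|w\|_r\le\|p\|_r\|w\|_s+\|p\|_{s+r-1}\|w\|_1,\label{es:interp}\\
\|w\|_s\lesssim\|w^\perp\|_s\quad\text{if $w$ vanishes at some point}.\label{es:zero}
\end{gather}
The first follows from $\jb{k_1+\dots+k_n}^s\le n^{s-1}\sum\jb{k_i}^s$ and Young's inequality $\ell^1*\ell^2\subset\ell^2$. For the second, square the left side and split the double sum according to which frequency is larger. The third holds because $|\hat w_0|\le|w^\perp|_{\ell^1}$ when $w$ has a zero.

\subsection{The energy estimate for transport equations}
The next lemma is classical, cf.\ \cite{KP}.

\begin{lemma}\label{lem:energy}
Let $s\ge r$. For a vector field $X$ and a function $w$ on $\T^{\nu+1}$,
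\begin{equation}\label{es:comm}
|(X\cdot\nabla w,w)_s|\lesssim\big(\|X\|_r\|w\|_s+\|X\|_s\|w\|_r\big)\|w\|_s .
\end{equation}
If $\partial_\sigma w+X\cdot\nabla w=F$ on $[0,T]$ and $\int_0^T\|X\|_r\,d\sigma\le1$, then for any $\sigma_0\in[0,T]$, uniformly in $T$,
\begin{equation}\label{es:transport}
\sup_{[0,T]}\|w\|_s\lesssim N_s+N_r\int_0^T\|X\|_s\,d\sigma,\qquad N_s:=\|w(\sigma_0)\|_s+\int_0^T\|F\|_s\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Lambda$ be the Fourier multiplier $\jb k^s$. An integration by parts gives
\[
(X\cdot\nabla w,w)_s=-\tfrac12\big((\operatorname{div}X)\Lambda w,\Lambda w\big)_0+\big([\Lambda,X]\cdot\nabla w,\Lambda w\big)_0 .
\]
The first term is $\lesssim\|X\|_r\|w\|_s^2$. In the commutator, $\hat X_k\hat w_{k'}$ carries a factor of size
\[
\big|\jb{k+k'}^s-\jb{k'}^s\big|\,|k'|\lesssim\jb k\jb{k'}^s+\jb k^s\jb{k'},
\]
by the mean value theorem. Young's inequality and \eqref{es:sob} give \eqref{es:comm}. Now apply Gronwall's lemma twice, on either side of $\sigma_0$. At index $r$ it gives $\sup\|w\|_r\lesssim N_r$, and at index $s$ it then gives \eqref{es:transport}.
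\end{proof}

\subsection{Diffeomorphisms of the torus near the identity}

\begin{lemma}\label{lem:comp}
There is $c(\nu)>0$ such that, if $p:\T^{\nu+1}\to\R^{\nu+1}$ and $\|p\|_r\le c(\nu)$, then $\Psi=\mathrm{Id}+p$ is a diffeomorphism of $\T^{\nu+1}$ and
\[
\|\cH\circ\Psi^{\pm1}\|_s\lesssim\|\cH\|_s+\|p\|_s\|\cH\|_r\qquad(s\ge r,\ \cH\in H^s).
\]
\end{lemma}

\begin{proof}
By \eqref{es:sob}, $p$ is a contraction, so $\Psi_\sigma=\mathrm{Id}+\sigma p$ is a diffeomorphism for $0\le\sigma\le1$. Put $X=p\circ\Psi_\sigma^{-1}$. Any function of the form $w=w_0\circ\Psi_\sigma^{-1}$ solves $\partial_\sigma w+X\cdot\nabla w=0$. This applies to the components of $X$, so \eqref{es:comm} gives
\[
\tfrac{d}{d\sigma}\|X\|_s^2\lesssim\|X\|_r\|X\|_s^2,\qquad X(0)=p .
\]
Taking $s=r$, we get $\|X\|_r\le1$ on $[0,1]$ if $c(\nu)$ is small. It follows that $\|X\|_s\lesssim\|p\|_s$ for all $s\ge r$. For smooth $\cH$, apply \eqref{es:transport} with $w_0=\cH$, $\sigma_0=0$, and with $w_0=\cH\circ\Psi$, $\sigma_0=1$. The general case follows by density.
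\end{proof}

\section{Null coordinates for quasi-periodic Lorentzian metrics}\label{se:null}

In this section we abbreviate
\[
\delta_s:=\gamma^{-1}\|\cA-1\|_{s+3r}.
\]
Since $4r\le s_1$ and $3r\le2\iota$, we have $\delta_r\le\delta$ and $\delta_s\le\gamma^{-1}\|\cA-1\|_{s+2\iota}$. No parity is assumed before Section \ref{se:coord}.

\subsection{Reduction to a transport equation on the torus}\label{se:red}
Suppose that $\cU,\cV$ have gradients of size less than $1$ and that, for some constants $m_\pm$,
\begin{equation}\label{eq:UV}
(\omega\cdot\partial_\varphi+\cA\partial_x)\,\cU=\cA-m_-,\qquad(\omega\cdot\partial_\varphi-\cA\partial_x)\,\cV=\cA-m_+ .
\end{equation}
With $U=\cU(\omega t,x)$ and $V=\cV(\omega t,x)$, set
\[
u=m_-t-x+U,\qquad v=m_+t+x+V .
\]
Then $du=-(1-\partial_xU)(dx-A\,dt)$ and $dv=(1+\partial_xV)(dx+A\,dt)$, so that
\begin{equation}\label{eq:null}
g=\frac{-du\,dv}{A(1-\partial_xU)(1+\partial_xV)} .
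\end{equation}
The reflection $x\mapsto-x$ turns the second equation of \eqref{eq:UV} into one of the first type. It is therefore enough to study
\[
L:=\omega\cdot\partial_\varphi+\cA\,\partial_x .
\]

\begin{prop}\label{prop:transport}
If $\delta_r$ is small enough, depending only on $\nu$, there is $m:\R^\nu\to\R$ with
\begin{equation}\label{es:m}
|m(\omega)-1|\lesssim\gamma\delta_r,\qquad|m(\omega)-m(\omega')|\lesssim\delta_r|\omega-\omega'|,
\end{equation}
and with the following property. Whenever $(\omega,m(\omega))\in\mathrm{DC}_\gamma$, the equation $L\,\cU=\cA-m(\omega)$ has a unique smooth solution of mean zero, and
\begin{equation}\label{es:U}
\|\cU\|_{s+r}\lesssim\delta_s\qquad\text{for all }s\ge r .
\end{equation}
\end{prop}

The next two subsections prove this proposition.

\subsection{A max-min formula for the speed}\label{se:speed}
For a function $W$ on $\T^{\nu+1}$, let
\[
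\Gamma(W):=\cA-LW=\cA\,(1-\partial_xW)-\omega\cdot\partial_\varphi W .
\]
This is the speed of the integral curves of $L$, measured in the coordinate $x-W$. We want to make it constant. Given $\varepsilon\in(0,1]$, to be chosen later, define
\begin{equation}\label{def:m}
m(\omega):=\sup_{\|\nabla W\|_{L^\infty}\le\varepsilon}\ \min_{\T^{\nu+1}}\Gamma(W).
\end{equation}

\begin{lemma}\label{lem:m}
If $\|\nabla W\|_{L^\infty}\le\varepsilon$, then $\Gamma(W)-m(\omega)$ vanishes at some point. Moreover,
\[
|m(\omega)-1|\le\|\cA-1\|_{L^\infty},\qquad|m(\omega)-m(\omega')|\le\varepsilon|\omega-\omega'| .
\]
\end{lemma}

\begin{proof}
Let $W'$ be any other function. At a maximum point of $W-W'$ the two gradients agree, so $\Gamma(W)=\Gamma(W')$ there. Hence $\min\Gamma(W')\le\max\Gamma(W)$. Taking the supremum over admissible $W'$ gives
\[
\min\Gamma(W)\le m(\omega)\le\max\Gamma(W).
\]
This proves the first claim, and the choice $W=0$ proves the second. Finally, each function $\omega\mapsto\min\Gamma(W)$ in \eqref{def:m} is $\varepsilon$-Lipschitz, and so is their supremum.
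\end{proof}

\subsection{The damped flow}\label{se:flow}
Fix any $(\omega,m)\in\mathrm{DC}_\gamma$ and let $D=\omega\cdot\partial_\varphi+m\partial_x$. The constants in this subsection depend only on $\nu$ and $s$. For $\Phi(\varphi,x)=(\varphi,x-W(\varphi,x))$, the chain rule reads
\begin{equation}\label{eq:chain}
L(F\circ\Phi)=(DF)\circ\Phi+\big(\Gamma(W)-m\big)\,(\partial_xF)\circ\Phi .
\end{equation}
To a function $f$ we associate the real function $b=b[f]$ of mean zero given by
\[
\hat b_k=\frac{2i\,\jb k^{-2r}}{\omega\cdot\ell+mj}\,\hat f_k\qquad(k\ne0).
\]
Since $2r=\iota+1$ and $(\omega,m)\in\mathrm{DC}_\gamma$,
\begin{equation}\label{es:b}
\widehat{(Db)}_k=-2\jb k^{-2r}\hat f_k\quad(k\neq0),\qquad\|b\|_{s+1}\le\gamma^{-1}\|f\|_s .
\end{equation}
We study the following evolution equation in an auxiliary time $\sigma\ge0$:
\begin{equation}\label{eq:flow}
\partial_\sigma f=Db+Q,\qquad Q:=f\,\partial_xb-b\,\partial_xf,\qquad b=b[f],\qquad f(0)=\cA-m .
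\end{equation}
The quadratic term loses no derivatives. Indeed, apply \eqref{es:prod} to $f\partial_xb$, apply \eqref{es:comm} to $b\,\partial_xf=b\,\partial_xf^\perp$, and use \eqref{es:b}. This gives
\begin{equation}\label{es:Q}
|(Q,f)_s|+|(Q,f^\perp)_s|\lesssim\gamma^{-1}\|f\|_r\|f\|_s^2\qquad(s\ge r).
\end{equation}

Local existence follows in the usual way. Since $(Db,f)_s\le0$, the Fourier-Galerkin approximations of \eqref{eq:flow} obey $\frac d{d\sigma}\|f\|_s^2\lesssim\gamma^{-1}\|f\|_r\|f\|_s^2$. They are thus bounded in $H^r$ for a time $\gtrsim\gamma/\|f(0)\|_r$, and then in every $H^s$ for the same time. By Arzel\`a-Ascoli, a subsequence converges to a smooth solution. Restarting from the endpoint, we obtain a smooth solution on an interval $[0,\sigma_*)$, where $\sigma_*=\infty$ unless $\|f\|_r$ is unbounded. We fix such a solution and put
\[
I(T):=\gamma^{-1}\int_0^T\|f\|_r\,d\sigma\qquad(T<\sigma_*).
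\]

Let $\Phi_\sigma(\varphi,x)=(\varphi,x-\cU_\sigma(\varphi,x))$ be the flow of the vector field $b\,\partial_x$, so that
\[
\partial_\sigma\cU_\sigma=-b\circ\Phi_\sigma,\qquad\cU_0=0 .
\]
The next lemma explains \eqref{eq:flow}: the function $f$ is the error made by $\cU_\sigma$, read in the moving coordinates.

\begin{lemma}\label{lem:conj}
For $\sigma<\sigma_*$,
\begin{equation}\label{eq:conj}
\Gamma(\cU_\sigma)-m=f(\sigma)\circ\Phi_\sigma .
\end{equation}
If $I(T)\le1$, then
\begin{equation}\label{es:UT}
\|\cU_T\|_s\lesssim\int_0^T\|b\|_s\,d\sigma\qquad(s\ge r),
\end{equation}
and in particular $\|\nabla\cU_T\|_{L^\infty}\le C_1I(T)$ for some $C_1=C_1(\nu)\ge1$.
\end{lemma}

\begin{proof}
Let $Z=\Gamma(\cU_\sigma)-m-f\circ\Phi_\sigma$. Then $Z(0)=0$, and \eqref{eq:flow} and \eqref{eq:chain} give
\[
\partial_\sigma Z=L(b\circ\Phi_\sigma)-(Db+f\partial_xb)\circ\Phi_\sigma=Z\,(\partial_xb)\circ\Phi_\sigma .
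\]
Hence $Z=0$. Next, $w=(\cU_T-\cU_\sigma)\circ\Phi_\sigma^{-1}$ solves $\partial_\sigma w+b\,\partial_xw=b$, with $w(T)=0$ and $w(0)=\cU_T$. Since $\int_0^T\|b\|_r\le I(T)\le1$, estimate \eqref{es:transport} with $\sigma_0=T$ gives \eqref{es:UT}. The case $s=r$ and \eqref{es:sob} give the last claim.
\end{proof}

\begin{lemma}[Decay]\label{lem:decay}
Suppose that $I(T)\le1$ and that $f(\sigma)$ has a zero for each $\sigma\in[0,T]$. Then
\begin{equation}\label{es:decay}
\gamma^{-1}\|f(\sigma)\|_{s+r-1}\lesssim\delta_s\,(1+\sigma)^{-1-\frac1{2r}}\qquad(s\ge r,\ 0\le\sigma\le T).
\end{equation}
In particular $I(T)\le C_2\delta_r$ for some $C_2=C_2(\nu)$.
\end{lemma}

\begin{proof}
Consider the energy
\[
\cE(\sigma):=\sum_{k\ne0}\jb k^{2s}\big(\sigma+\jb k^{2r}\big)^3|\hat f_k|^2=\sum_{n=0}^3\binom3n\sigma^{3-n}\|f^\perp\|_{s+nr}^2 .
\]
By \eqref{es:b} and \eqref{eq:flow},
\[
\cE'=\sum_{k\ne0}\Big(\frac3{\sigma+\jb k^{2r}}-\frac4{\jb k^{2r}}\Big)\jb k^{2s}\big(\sigma+\jb k^{2r}\big)^3|\hat f_k|^2+2\sum_{n=0}^3\binom3n\sigma^{3-n}(Q,f^\perp)_{s+nr}.
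\]
The first sum is nonpositive. The second is $\lesssim\gamma^{-1}\|f\|_r\,\cE$ by \eqref{es:Q} and \eqref{es:zero}. Since $I(T)\le1$, Gronwall's lemma gives
\[
\cE(\sigma)\lesssim\cE(0)=\|\cA^\perp\|_{s+3r}^2\le(\gamma\delta_s)^2 .
\]
On the other hand, writing $3=(2+\frac1r)+(1-\frac1r)$, we have
\[
\big(\sigma+\jb k^{2r}\big)^3\ge(1+\sigma)^{2+\frac1r}\jb k^{2r-2}.
\]
Together with \eqref{es:zero}, this proves \eqref{es:decay}. Integrating the case $s=r$ gives the bound on $I(T)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transport}]
If $\delta_r=0$, take $m=1$ and $\cU=0$. Otherwise let $\varepsilon=2C_1C_2\delta_r$, which we may assume to be at most $1$, and define $m$ by \eqref{def:m}. Lemma \ref{lem:m} gives \eqref{es:m}. Let $(\omega,m(\omega))\in\mathrm{DC}_\gamma$ and run the flow with $m=m(\omega)$.

Suppose that $I(T)\le2C_2\delta_r$, so that also $I(T)\le1$. By Lemma \ref{lem:conj}, $\|\nabla\cU_\sigma\|_{L^\infty}\le\varepsilon$ for all $\sigma\le T$. By Lemma \ref{lem:m} and \eqref{eq:conj}, each $f(\sigma)$ then has a zero. Lemma \ref{lem:decay} improves the assumption to $I(T)\le C_2\delta_r$. Since $I$ is continuous and $I(0)=0$, this bound holds on all of $[0,\sigma_*)$, and so does \eqref{es:decay}. In particular $\|f\|_r$ is bounded and $\sigma_*=\infty$.

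By \eqref{es:UT}, \eqref{es:b} and \eqref{es:decay},
\[
\sup_T\|\cU_T\|_{s+r}\lesssim\int_0^\infty\|b\|_{s+r}\,d\sigma\lesssim\delta_s\qquad(s\ge r).
\]
As $\partial_\sigma\cU_\sigma=-b\circ\Phi_\sigma$, the functions $\cU_T$ converge uniformly when $T\to\infty$. Being bounded in every $H^s$, they converge in every $H^s$. Since $f\to0$ uniformly, \eqref{eq:conj} shows that the limit satisfies $\Gamma(\cU)=m$. Subtracting its mean, we obtain the required solution and \eqref{es:U}.

For uniqueness, note that $\Phi=(\varphi,x-\cU)$ is a diffeomorphism by Lemma \ref{lem:comp}. By \eqref{eq:chain},
\begin{equation}\label{eq:straight}
(LW)\circ\Phi^{-1}=D(W\circ\Phi^{-1})\qquad\text{for every }W.
\end{equation}
The kernel of $D$ consists of the constants, and hence so does that of $L$.
\end{proof}

\subsection{The diffeomorphisms of the cylinder and of the torus}\label{se:coord}
We now assume the hypotheses of Theorem \ref{th:main}. Take $m$ from Proposition \ref{prop:transport} and set $\alpha=1/m$. Then \eqref{es:alpha} follows from \eqref{es:m}. For $\omega\in\cO_\infty^{2\gamma}$, let $\cU$ be the solution given by that proposition. Since $\cA(-\theta)=\cA(\theta)$, the function $-\cU(-\theta)$ is also a solution of mean zero, so $\cU$ is odd. Put
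\begin{equation}\label{eq:sym}
\cV(\varphi,x):=\cU(\varphi,-x)=-\cU(-\varphi,x).
\end{equation}
As $\cA$ is even in $x$, the pair $(\cU,\cV)$ solves \eqref{eq:UV} with $m_\pm=m$. Estimate \eqref{es:UV} follows from \eqref{es:U}.

\begin{prop}\label{prop:coord}
For $\eta_\star$ small, \eqref{eq:C} defines a diffeomorphism $\cC_\omega$ of $\R\times\mathbb S^1$ which preserves parity and reversibility and satisfies \eqref{eq:normal} and \eqref{es:tame}.
\end{prop}

\begin{proof}
Lifted to $\R^2$, the map $\cC_\omega-\mathrm{Id}$ is $2\pi$-periodic in $x$ and has Lipschitz constant $\lesssim\delta$, because $\cO_0$ is bounded. It is thus a contraction, and $\cC_\omega$ is a diffeomorphism of the cylinder. The functions of Section \ref{se:red} are $u=m\tau-R$ and $v=m\tau+R$. Hence $-du\,dv=-m^2d\tau^2+dR^2$, and \eqref{eq:null} becomes \eqref{eq:normal}.

By \eqref{eq:sym}, $U+V$ is odd in $t$ and even in $x$, while $V-U$ is even in $t$ and odd in $x$. So $\cC_\omega$ commutes with $(t,x)\mapsto(-t,x)$ and with $(t,x)\mapsto(t,-x)$. The same is then true of its inverse, which proves the symmetry claims.

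Finally, define
\begin{equation}\label{def:Psi}
\Psi=\mathrm{Id}+p,\qquad p=\Big(\frac{\alpha}2(\cU+\cV)\,\omega,\ \frac{\cV-\cU}2\Big).
\end{equation}
By \eqref{es:U}, $\|p\|_{s+r}\lesssim\delta_s$, so Lemma \ref{lem:comp} applies to $\Psi$. With $e(t,x)=(\omega t,x)$ we have $e\circ\cC_\omega=\Psi\circ e$, and therefore $e\circ\cC_\omega^{-1}=\Psi^{-1}\circ e$. Thus $H\circ\cC_\omega^{-1}=\widetilde\cH\circ e$ with $\widetilde\cH=\cH\circ\Psi^{-1}$. Lemma \ref{lem:comp} and \eqref{es:interp} give
\[
\|\widetilde\cH\|_s\lesssim\|\cH\|_s+\|p\|_{s+r-1}\|\cH\|_1\lesssim\|\cH\|_s+\delta_s\|\cH\|_1 .\qedhere
\]
\end{proof}

\begin{remark}
The Lipschitz dependence of $\cU$ on $\omega$, mentioned in \cite[Remark 1.4]{CS}, can be read off from the equation. Take $s_1\ge s_0+2\iota+4$ as in \cite{CS}. Let $(m',\cU')$ correspond to a second frequency $\omega'\in\cO_\infty^{2\gamma}$, and put $W=\cU-\cU'$. Then
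\[
LW=F:=m'-m+(\omega'-\omega)\cdot\partial_\varphi\cU' .
\]
For $s\ge r$ write $K_s=\gamma^{-1}\|\cA-1\|_{s+2\iota+2}\,|\omega-\omega'|$, so that $K_r\le|\omega-\omega'|$. By \eqref{es:m}, \eqref{es:U} and Lemma \ref{lem:comp}, $\|F\circ\Phi^{-1}\|_{s+\iota}\lesssim K_s$. The function $W\circ\Phi^{-1}$ is odd and so has mean zero. Inverting $D$ in \eqref{eq:straight} gives $\gamma\|W\circ\Phi^{-1}\|_s\lesssim K_s$. One more use of Lemma \ref{lem:comp} yields $\gamma\|\cU-\cU'\|_s\lesssim K_s$.
\end{remark}

\subsection{Estimates on the conformal factor}

\begin{lemma}\label{lem:conf}
For $\eta_\star$ small, $\Omega=\mathfrak O(\omega\tau,R)$ with $\mathfrak O$ satisfying \eqref{es:conf}, and $\Omega$ is even in $\tau$ and in $R$.
\end{lemma}

\begin{proof}
Let $q=\cA(1-\partial_x\cU)(1+\partial_x\cV)-1$. By \eqref{es:prod} and \eqref{es:U}, $\|q\|_s\lesssim\delta_s$ for $s\ge r$, and in particular $|q|_{\ell^1}\le1/2$. By \eqref{eq:null}, $\Omega=\mathfrak O\circ e$ with $\mathfrak O^2=(1+q)^{-1}\circ\Psi^{-1}$. Using \eqref{es:prod} again,
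\[
\|(1+q)^{-1}-1\|_s\le\sum_{n\ge1}\|q^n\|_s\le\sum_{n\ge1}n^s2^{1-n}\|q\|_s\lesssim\delta_s .
\]
Lemma \ref{lem:comp} now gives $\|\mathfrak O^2-1\|_s\lesssim\delta_s+\delta_s\delta_r\lesssim\delta_s$. The two reflections commute with $\cC_\omega$ and preserve both $g$ and $-m^2d\tau^2+dR^2$. They therefore preserve the ratio $\Omega^2$ of these metrics.
\end{proof}

\subsection{The case without parity: proof of Theorem \ref{th:nopar}}
Apply Proposition \ref{prop:transport} to $\cA$ and to $\cA(\varphi,-x)$. Call the results $(m_-,\cU)$ and $(m_+,\check{\cU})$, and set $\alpha_\pm=1/m_\pm$ and $\cV(\varphi,x)=\check{\cU}(\varphi,-x)$. Then $\alpha_\pm$ satisfy \eqref{es:alpha}. When both vectors $(\omega,m_\pm(\omega))$ lie in $\mathrm{DC}_\gamma$, the functions $\cU,\cV$ solve \eqref{eq:UV} and obey \eqref{es:U}. Define
\[
\tau=t+\frac{U+V}{m_++m_-},\qquad R=x+\frac{m_-V-m_+U}{m_++m_-}.
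\]
Then $u=m_-\tau-R$ and $v=m_+\tau+R$, so
\[
-du\,dv=-m_+m_-\,d\tau^2+dR^2+(m_+-m_-)\,d\tau\,dR,
\]
and \eqref{eq:null} becomes \eqref{eq:normal2}. In \eqref{def:Psi}, replace $p$ by
\[
p=\frac{1}{m_++m_-}\big((\cU+\cV)\,\omega,\ m_-\cV-m_+\cU\big).
\]
We still have $\|p\|_{s+r}\lesssim\delta_s$ and $e\circ\cC_\omega=\Psi\circ e$. The proofs that $\cC_\omega$ is a diffeomorphism and that \eqref{es:tame} and \eqref{es:conf} hold made no use of parity, and they apply unchanged. \qed

\end{document}
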